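\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=29mm]{geometry}
\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Queue Layouts of Graphs with Unbounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planar graphs have bounded queue-number, whereas graphs with Euler genus $g$ can need polynomially many queues in $g$. We determine when the genus actually forces many queues. First, every graph with Euler genus $g$, however large, has $O(g\log g)$ vertices whose deletion leaves a graph whose queue-number is at most an absolute constant. Second, every graph embedded with Euler genus $g$ and edge-width $w$ has queue-number $2^{O(1+\log^2 g/w)}$. So edge-width $\Omega(\log^2 g)$ guarantees bounded queue-number on every surface. Both results are tight. Finally, we show that a graph has bounded queue-number as soon as its balls of polylogarithmic radius exclude a fixed minor.
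\end{abstract}

\section{Introduction}

Graphs of bounded Euler genus have bounded queue-number \cite{DJMMUW}. This paper drops the bound on the genus. We identify the subgraphs of an embedded graph that can force many queues, and show that a few vertices meet all of them.

We begin with definitions and earlier work. Given a linear order $\preceq$ of the vertices of a graph $G$, a \emph{queue} is a set of edges containing no two edges $vw$ and $xy$ with $v\prec x\prec y\prec w$. A \emph{$k$-queue layout} is such an order together with a partition of $E(G)$ into $k$ queues. The least possible $k$ is the \emph{queue-number} $\qn(G)$. The notion is due to Heath, Leighton and Rosenberg \cite{HLR,HR}, who conjectured that planar graphs have bounded queue-number.

Bekos et al.\ \cite{Bekos} confirmed the conjecture for bounded degree. Dujmovi\'c, Morin and Wood \cite{DMW} extended this to surfaces, and showed that a bound of $k$ for planar graphs gives a bound of $3k+4g$ for Euler genus $g$. Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood then settled the conjecture.

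\begin{theorem}[\cite{DJMMUW}]\label{Known}
Planar graphs have queue-number at most $49$, and graphs with Euler genus $g$ have queue-number at most $4g+49$. For each $t$, the $K_t$-minor-free graphs have bounded queue-number.
\end{theorem}

Pupyrev \cite{Pupyrev} recently lowered $49$ to $33$. The dependence on $g$ cannot be removed, since complete graphs need $\Omega(\sqrt g)$ queues. Our first result says that this dependence is confined to a set of vertices whose size does not depend on $|V(G)|$. Logarithms are binary.

\begin{theorem}\label{Delete}
There is a constant $k_0$ such that for all $k\geq k_0$ and $g\geq2$, every graph $G$ with Euler genus at most $g$ has a set $A$ of $O(g\log g/\log k)$ vertices with $\qn(G-A)\leq k$. For all large $g$ and $2\leq k\leq g^{1/25}$, the bound on $|A|$ is tight up to an absolute constant factor.
\end{theorem}

This does not come from making $G$ planar. Toroidal grids show that no function of $g$ bounds the number of deletions needed for that.

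The \emph{edge-width} of an embedded graph is the length of its shortest non-contractible cycle. Graphs of large edge-width are called locally planar, and they often behave like planar graphs. For example, Thomassen \cite{Thomassen} proved that they are $5$-colourable. Our second result is the analogue for queue layouts, with the correct threshold.

\begin{theorem}\label{EdgeWidth}
Every graph embedded with edge-width at least $w$ in a surface of Euler genus at most $g\geq2$ has queue-number at most $2^{O(1+\log^2 g/w)}$. For all large $g$ and all $w\geq\log g$, some such graph has queue-number at least $\frac12\cdot 2^{\log^2 g/(40w)}$.
\end{theorem}

Thus edge-width $w(g)$ forces bounded queue-number if and only if $w(g)=\Omega(\log^2 g)$. We know of no earlier bound for locally planar graphs that is independent of $g$. For $w=O(\log g)$ the theorem does not improve on Theorem~\ref{Known}.

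Both upper bounds follow from one statement. Let $G$ be embedded in a closed surface $\Sigma$. The \emph{rank} of a subgraph $J$ is the dimension of the subspace of $H_1(\Sigma;\mathbb F_2)$ spanned by the cycles of $J$. The embedding has \emph{density at most $\delta$} if $\rank(J)\leq\delta|E(J)|$ for every subgraph $J$.

\begin{theorem}\label{Density}
There is a constant $c_0$ such that every graph embedded with density at most $\delta$ in a surface of Euler genus at most $g\geq2$ has queue-number at most $c_0\,g^{1080\delta}$.
\end{theorem}

Planar graphs have density $0$, and subdividing every edge $\ell-1$ times gives density at most $1/\ell$. So Theorem~\ref{Density} covers both planar graphs and graphs with logarithmically many division vertices on each edge. The latter were treated by Dujmovi\'c and Wood \cite{DW}.

Our last result is a local form of the excluded-minor part of Theorem~\ref{Known}.

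\begin{theorem}\label{Minor}
For every $t$ there is a constant $c$ such that the following holds. If $G$ has Euler genus at most $g\geq2$, and every ball of radius $(\log g)^c$ in $G$ induces a $K_t$-minor-free graph, then $\qn(G)\leq c$.
\end{theorem}

An $n$-vertex graph has Euler genus at most $n^2$. So every graph with large queue-number has a large clique minor inside a ball of radius $\log^{O(1)}n$.

The proofs use Theorem~\ref{Known} as a black box, and start from the following lemma. A \emph{layering} of $G$ is a partition $(V_0,V_1,\dots)$ of $V(G)$ in which each edge lies within one layer or joins consecutive layers. In a \emph{BFS layering}, $V_i$ is the set of vertices at distance $i$ from a root.

\begin{lemma}[{\cite[Lemma~9]{DMW}}]\label{MakePlanar}
For each BFS layering of a connected graph $G$ with Euler genus at most $g$, there is a set $Z$ with at most $2g$ vertices per layer such that $G-Z$ is planar.
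\end{lemma}

In \cite{DMW} the vertices of $Z$ are put back using $4g$ extra queues. We instead cover the surroundings of $Z$ by a few planar subgraphs, and let the vertex order change gradually from a layout of $G-Z$ to layouts of these subgraphs. Section~\ref{Combining} shows that $O(\log g)$ steps suffice for this change. Section~\ref{Surfaces} finds the planar subgraphs.

For a set $X\subseteq V(G)$, let $B(X,r)$ be the set of vertices at distance at most $r$ from $X$ in $G$.

\section{Combining Queue Layouts}\label{Combining}

This section proves Lemma~\ref{Glue}, which builds a layout of a graph from layouts of overlapping subgraphs. No embedding is involved.

Regard each edge as two opposite \emph{arcs}. Given a vertex order, a set of arcs is \emph{monotone} if it has no arcs $(v,w)$ and $(x,y)$ with $v\prec x$ and $y\prec w$. Directing each queue of a $k$-queue layout forwards and backwards partitions the arcs into $2k$ monotone sets. We call these the \emph{classes} of the layout. The reverse of a class is a class.

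\subsection{Coarsening a Layout}

The first lemma resembles the balanced contraction sequences of Bonnet et al.\ \cite{TwinWidth}. The measure in its proof is a standard device for making monotone maps Lipschitz; see \cite{DKN}.

\begin{lemma}\label{Coarsen}
Let $k,s,\kappa$ be positive integers. Fix a $k$-queue layout of a graph $H$ and a non-empty set $X\subseteq V(H)$ with $2|X|<2^{\kappa s}$. Then there are partitions $\PP_0,\dots,\PP_s$ of $V(H)$ into intervals of the vertex order such that:
\begin{enumerate}[(a)]
\item $\PP_0=\{V(H)\}$, and each part of $\PP_i$ is a union of at most $2^{\kappa+1}$ parts of $\PP_{i+1}$;
\item $\{x\}\in\PP_s$ for each $x\in X$;
\item for each class $R$ and each $P\in\PP_i$ with $|P|\geq2$, the heads of the arcs in $R$ with tail in $P$ lie in at most $8k+5$ parts of $\PP_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a class $R$ and a vertex $y$, let $f_R(y)$ be the least tail of an arc in $R$ whose head is at least $y$. If there is no such arc, let $f_R(y):=y$. For a weighting $\nu$ of $V(H)$, let $A\nu$ be the weighting $v\mapsto\frac1{2k}\sum_R\nu(f_R^{-1}(v))$, which has the same total weight. Define
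\[
\mu:=\sum_{j\geq0}2^{-j}A^j\mathbf 1_X .
\]
Then $\mu$ has total weight $2|X|$, and $\mu=\mathbf 1_X+\frac12A\mu$. Hence $\mu(x)\geq1$ for $x\in X$, and
\begin{equation}\label{Lip}
\mu(f_R^{-1}(P))\leq 4k\,\mu(P)\qquad\text{for every class $R$ and every $P\subseteq V(H)$.}
\end{equation}

Give the vertices, in order, consecutive half-open real intervals $I_v$ of length $\mu(v)$, starting at $\frac12$. These lie in $(0,2^{\kappa s})$. Let $\theta_i:=2^{\kappa(s-i)}$, and call $v$ \emph{$i$-heavy} if $I_v$ contains a multiple of $\theta_i$. The parts of $\PP_i$ are the $i$-heavy vertices, as singletons, and the maximal runs of other vertices.

No vertex is $0$-heavy, and each $i$-heavy vertex is $(i+1)$-heavy. The intervals of a run in $\PP_i$ lie between two consecutive multiples of $\theta_i$. So the run has weight at most $\theta_i$, and fewer than $2^\kappa$ of its vertices are $(i+1)$-heavy. This gives (a). Each vertex of $X$ is $s$-heavy, which gives (b).

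For (c), let $a$ and $b$ be the least and greatest of the heads in question, and consider $y$ with $a\prec y\prec b$. The arc from $P$ to $b$ shows that $f_R(y)$ is not after $P$. The arc from $P$ to $a$ and the monotonicity of $R$ show that $f_R(y)$ is not before $P$. Thus $f_R(y)\in P$. Since $P$ is a run, \eqref{Lip} shows that the vertices strictly between $a$ and $b$ have weight at most $4k\theta_i$. So at most $4k+2$ vertices from $a$ to $b$ are $i$-heavy, and this stretch meets at most $8k+5$ parts.
\end{proof}

\subsection{Guides}

A \emph{$K$-guide} of $G$ is a map $\varphi$ from $V(G)$ to a linearly ordered set, together with a $K$-colouring of the arcs, with the following property. If arcs $(v,w)$ and $(x,y)$ have the same colour, and $v\neq x$ and $w\neq y$, then $\varphi(v)$ compares with $\varphi(x)$ (less, equal or greater) exactly as $\varphi(w)$ compares with $\varphi(y)$. The guide \emph{isolates} a vertex if no other vertex has the same value.

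Given a $K_1$-guide $\varphi_1$ and a $K_2$-guide $\varphi_2$, the map $(\varphi_1,\varphi_2)$ with the lexicographic order is a $K_1K_2$-guide. It isolates every vertex isolated by $\varphi_1$ or $\varphi_2$. This is the idea behind Wood's layouts of graph products \cite{WoodProducts}.

\begin{lemma}\label{Finish}
If $G$ has a $K$-guide that isolates every vertex of $Z$, and $\qn(G-Z)\leq k$, then $\qn(G)\leq2kK$.
\end{lemma}

\begin{proof}
Order $V(G)$ by the guide $\varphi$, breaking ties by the layout of $G-Z$. Label each edge $vw$, where $v\prec w$, by the colour of $(v,w)$ and by its class in the layout of $G-Z$. If the edge meets $Z$, use an arbitrary class. Suppose that $vw$ and $xy$ have the same label and $v\prec x\prec y\prec w$. Then $\varphi(v)\leq\varphi(x)$ and $\varphi(w)\geq\varphi(y)$, so both are equalities. Hence none of the four vertices is in $Z$, and $v\prec x$ and $y\prec w$ hold in the layout of $G-Z$. This is impossible, since classes are monotone.
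\end{proof}

The next lemma turns a layout of a neighbourhood of $X$ into a guide of the whole graph. The closer a vertex is to $X$, the more precisely the guide records its position in that layout.

\begin{lemma}\label{Extend}
Let $k,s,\kappa$ be positive integers, and let $X\subseteq V(G)$ with $2|X|<2^{\kappa s}$ and $\qn(G[B(X,s)])\leq k$. Then $G$ has a $2^{\kappa+12}k^3$-guide that isolates every vertex of $X$ and is constant outside $B(X,s-1)$.
\end{lemma}

\begin{proof}
We may assume that $X\neq\emptyset$. Apply Lemma~\ref{Coarsen} to $H:=G[B(X,s)]$. The \emph{level} of a vertex $v$ is $\lambda(v):=\max\{0,s-\dist(v,X)\}$. Let $\varphi(v):=(0,V(H))$ if $\lambda(v)=0$. Otherwise let $\varphi(v):=(\lambda(v),P)$, where $P$ is the part of $\PP_{\lambda(v)}$ containing $v$. Order these values first by level and then by the position of the part. By Lemma~\ref{Coarsen}(b), $\varphi$ isolates every vertex of $X$.

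Give one colour to all arcs with both ends at level $0$. Any other arc $(v,w)$ lies in $H$, and so belongs to a class $R$. Let $i:=\min\{\lambda(v),\lambda(w)\}$, and let $P$ and $Q$ be the parts of $\PP_i$ containing $v$ and $w$. The colour of $(v,w)$ records:
\begin{itemize}
\item the class $R$ and the difference $\lambda(w)-\lambda(v)\in\{-1,0,1\}$;
\item the position of $Q$ among the parts of $\PP_i$ entered by arcs of $R$ from $P$, or $0$ if $|P|=1$;
\item the position of $P$ among the parts of $\PP_i$ that send arcs of $R$ to $Q$, or $0$ if $|Q|=1$;
\item if one end has level $i+1$, the position of its part of $\PP_{i+1}$ within its part of $\PP_i$.
\end{itemize}
Lemma~\ref{Coarsen}, applied to $R$ and its reverse, bounds the number of colours by $1+6k(8k+6)^22^{\kappa+1}\leq2^{\kappa+12}k^3$.

Consider arcs $(v,w)$ and $(x,y)$ of the same colour, with $v\neq x$ and $w\neq y$. If all four ends have level $0$, then both comparisons are ties. If $\lambda(v)\neq\lambda(x)$, then both are decided in the same way by the levels. Otherwise the two arcs have the same value of $i$. Let $P',Q'\in\PP_i$ contain $x,y$ respectively. If $P=P'$ then $|P|\geq2$, so the second item gives $Q=Q'$. Likewise $Q=Q'$ implies $P=P'$. In this case the last item shows that both comparisons are ties. If $P\neq P'$ and $Q\neq Q'$, then the two pairs of parts are in the same order, because $R$ is monotone. Smaller parts inside them inherit this order.
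\end{proof}

\begin{lemma}\label{Glue}
Let $k,m,s,\kappa,z$ be positive integers with $4sz<2^{\kappa s}$. Let $G$ have a layering and a set $Z$ with at most $z$ vertices per layer, such that $\qn(G-Z)\leq k$. Suppose that every set $X\subseteq Z$ contained in $2s$ consecutive layers is the union of sets $X_1,\dots,X_m$ with $\qn(G[B(X_a,s)])\leq k$ for each $a$. Then
\[
\qn(G)\leq 2k\,(2^{\kappa+14}k^3)^{2m}.
\]
\end{lemma}

\begin{proof}
Index the layers by $\mathbb Z$, allowing empty layers. For $j\in\mathbb Z$, let $Z_j$ consist of the vertices of $Z$ in layers $2sj,\dots,2sj+2s-1$. Let the \emph{window} $W_j$ be the union of layers $2sj-s,\dots,2sj+3s-1$. Write $Z_j=X_{j,1}\cup\dots\cup X_{j,m}$ as in the hypothesis. Since $|Z_j|\leq2sz$, Lemma~\ref{Extend} gives a $K$-guide $\varphi_{j,a}$ isolating the vertices of $X_{j,a}$, where $K:=2^{\kappa+12}k^3$. This guide is constant on the first and last layers of $W_j$.

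Fix $a$ and a parity. The windows $W_j$ with $j$ of this parity partition $V(G)$. For $v\in V_i\subseteq W_j$, let $\psi(v):=(i,\varphi_{j,a}(v))$, ordered lexicographically. Colour an arc inside $W_j$ by its change of layer and its colour under $\varphi_{j,a}$. Colour an arc between two windows by its change of layer and an arbitrary one of the $K$ colours.

Consider two arcs of the same colour. If their tails are in different layers, then the layers decide both comparisons in the same way. Otherwise the arcs join the same two layers. Then either both lie inside one window, where $\varphi_{j,a}$ is a guide, or both join two windows, and both comparisons are ties. So $\psi$ is a $3K$-guide. It isolates the vertices of $X_{j,a}$ for all $j$ of the chosen parity.

The lexicographic product of these $2m$ guides isolates every vertex of $Z$. Now apply Lemma~\ref{Finish}.
\end{proof}

\section{Graphs on Surfaces}\label{Surfaces}

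This section proves Theorem~\ref{Density}, and deduces the upper bounds in Theorems~\ref{Delete} and~\ref{EdgeWidth}.

Let $G$ be embedded in a closed surface $\Sigma$. The space $H_1(\Sigma):=H_1(\Sigma;\mathbb F_2)$ has dimension equal to the Euler genus of $\Sigma$, and its intersection form is non-degenerate. We use two standard facts about a subgraph $J$ of $G$.
\begin{enumerate}[(T1)]
\item A class in $H_1(\Sigma)$ is orthogonal to all cycles of $J$ if and only if it is a sum of classes of closed curves disjoint from $J$. Such classes form a subspace of codimension $\rank(J)$.
\item The Euler genus of $J$ is at most $\rank(J)$. In particular, subgraphs of rank $0$ are planar.
\end{enumerate}
Fact (T1) is Lefschetz duality. For (T2), cap the boundary of a regular neighbourhood of $J$ with discs. The total Euler genus of the resulting surfaces is the rank of the intersection form on the cycles of $J$, which is at most $\rank(J)$.

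\subsection{Cutting Consecutive Layers}

Density is used only through the following lemma.

\begin{lemma}\label{Balls}
Let $r$ be a positive integer, and let $G$ be embedded with density at most $1/(10r+5)$. Then $\rank(G[B(Y,r)])<|Y|/4$ for every non-empty $Y\subseteq V(G)$.
\end{lemma}

\begin{proof}
Let $d$ be this rank. Take a spanning forest $F$ of $G[B(Y,r)]$ with $|Y|$ trees, each rooted in $Y$ and of depth at most $r$. Add at most $|Y|-1$ edges to obtain a maximal forest. Then add $d$ further edges whose fundamental cycles are independent in $H_1(\Sigma)$. Let $J$ consist of the added edges and the paths in $F$ from their ends to $Y$. Then $J$ contains the $d$ fundamental cycles, and has at most $(2r+1)(|Y|-1+d)$ edges. Hence $d\leq(|Y|-1+d)/5$, and so $d<|Y|/4$.
\end{proof}

We also need a selection lemma. It is a case of the results of Aharoni and Berger \cite{AB} on matroids and simplicial complexes. Appendix~\ref{Bases} gives a direct proof.

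\begin{lemma}\label{Select}
Let $\mathcal C$ be a finite set with a symmetric irreflexive relation, called \emph{conflict}. Assign to each element of $\mathcal C$ a vector in a finite-dimensional space $U$. Suppose that for every subspace $F$ of codimension $\rho\geq1$, and every set $D\subseteq\mathcal C$ with $|D|\leq2\rho$, some element of $\mathcal C$ has its vector outside $F$ and conflicts with no element of $D$. Then some pairwise non-conflicting elements have vectors forming a basis of $U$.
\end{lemma}

The main step is to remove all the topology from a few consecutive layers, by cuts that are far from each other.

\begin{lemma}\label{Cut}
Let $h$ and $r$ be positive integers, and let $G$ be a connected graph embedded with density at most $1/(10r+5)$. Let $S$ be the union of at most $h$ consecutive layers of a BFS layering. Then there are sets $C_1,\dots,C_p\subseteq S$, each of size at most $2$ and pairwise at distance greater than $r$, such that $G[S\setminus B(C_1\cup\dots\cup C_p,h)]$ is planar.
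\end{lemma}

\begin{proof}
A \emph{probe} is a pair $(a,C)$, where $C\subseteq S$ and $|C|\leq2$, and $a\in H_1(\Sigma)$ is the class of a closed curve disjoint from $G[S\setminus B(C,h)]$. The vector of this probe is $a$. Distinct probes $(a,C)$ and $(a',C')$ conflict if $\dist(C,C')\leq r$. The empty set is at infinite distance from every set.

We check the hypothesis of Lemma~\ref{Select}. Let $F\subseteq H_1(\Sigma)$ have codimension $\rho\geq1$, and let $D$ be a set of at most $2\rho$ probes. Let $Y$ be the union of their vertex sets, and let $W:=B(Y,r)$. Since $|Y|\leq4\rho$, Lemma~\ref{Balls} gives $\rank(G[W])<\rho$. By (T1), some closed curve $\gamma$ disjoint from $G[W]$ has its class outside $F$. We may assume that $\gamma$ meets $G$ finitely often. Each edge that it crosses has an end outside $W$, and we slide the crossing to that end. Now $\gamma$ meets $G$ only in vertices outside $W$.

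If $\gamma$ avoids $S$, then $([\gamma],\emptyset)$ is the required probe. Otherwise, break $\gamma$ at its visits to $S$. Close up each piece, with ends $x$ and $y$ say, using the paths from $x$ and $y$ to the root in a fixed BFS tree. Every vertex of $S$ on these two paths is in $B(\{x,y\},h)$. So the resulting closed curve gives a probe with vertex set $\{x,y\}$. This probe conflicts with no member of $D$, because $x,y\notin W$. The tree paths cancel modulo $2$, so the vectors of these probes sum to $[\gamma]$. Hence one of them lies outside $F$, as required.

By Lemma~\ref{Select}, there are pairwise non-conflicting probes $(a_1,C_1),\dots,(a_p,C_p)$ whose vectors form a basis of $H_1(\Sigma)$. Every cycle of $G[S\setminus B(C_1\cup\dots\cup C_p,h)]$ avoids a curve representing $a_i$, for each $i$. So its class is orthogonal to a basis, and is zero. By (T2), this subgraph is planar.
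\end{proof}

\subsection{The Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{Density}]
We may assume that $G$ is connected. If $\delta=0$ then $G$ is planar by (T2). If $\delta>1/135$ then $4g+49\leq53g^{135\delta}$. In both cases we are done by Theorem~\ref{Known}. Otherwise, define
\[
s:=\Big\lfloor\frac1{135\delta}\Big\rfloor,\qquad r:=12s+1,\qquad \kappa:=\Big\lceil\frac{\log g}{s}\Big\rceil+4 .
\]
Then $\delta\leq1/(10r+5)$ and $2^{\kappa s}\geq16^sg>8sg$. Also $\kappa\leq270\delta\log g+5$.

Fix a BFS layering, and let $Z$ be given by Lemma~\ref{MakePlanar}. Consider a set $X\subseteq Z$ contained in $2s$ consecutive layers. Then $B(X,s)$ lies in a union $S$ of at most $4s$ consecutive layers. Apply Lemma~\ref{Cut} with $h:=4s$, and let $Y:=C_1\cup\dots\cup C_p$. Put
\[
X_1:=X\setminus B(Y,5s)\qquad\text{and}\qquad X_2:=X\cap B(Y,5s).
\]
Then $B(X_1,s)\subseteq S\setminus B(Y,4s)$, so $G[B(X_1,s)]$ is planar. Also $B(X_2,s)\subseteq B(Y,6s)$. The sets $B(C_i,6s)$ are pairwise disjoint and non-adjacent, by the choice of $r$. Each induces a subgraph of rank $0$, by Lemma~\ref{Balls} and since $|C_i|\leq2$. So $G[B(X_2,s)]$ is planar as well.

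Lemma~\ref{Glue}, with $k=49$, $m=2$ and $z=2g$, now gives $\qn(G)=O(2^{4\kappa})=O(g^{1080\delta})$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Delete}]
Let $k\geq k_0:=\max\{2,c_0^2\}$, and let $\delta:=\log k/(2160\log g)$. Embed $G$ in a surface of Euler genus $p\leq g$. If the density is at most $\delta$, then $\qn(G)\leq c_0\sqrt k\leq k$ by Theorem~\ref{Density}, and we stop.

Otherwise some subgraph $J$ has rank $d>\delta|E(J)|$. We may assume that each vertex of $J$ is on a cycle of $J$, so $|V(J)|\leq|E(J)|<d/\delta$. By (T1), $\rank(G-V(J))\leq p-d$. By (T2), $G-V(J)$ embeds in a surface of Euler genus at most $p-d$. Delete $V(J)$, and repeat with this embedding and the same $\delta$. The values of $d$ sum to at most $g$, so at most $g/\delta$ vertices are deleted in total.
\end{proof}

The upper bound in Theorem~\ref{EdgeWidth} follows from Theorem~\ref{Density} and the next lemma. Its proof is the usual bound on the girth of a sparse graph; compare \cite{BS}.

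\begin{lemma}
An embedding with edge-width at least $w$ in a surface of Euler genus at most $g\geq2$ has density at most $6\log g/w$.
\end{lemma}

\begin{proof}
Let $J$ be a subgraph of rank $d$, where $1\leq d\leq g$, and let $q:=|E(J)|/d$. Form $J_1$ from a maximal forest of $J$ and $d$ edges whose fundamental cycles are independent in $H_1(\Sigma)$. No cycle of $J_1$ is null-homologous, so $J_1$ has girth at least $w$. Let $J_2$ be a minimal subgraph of $J_1$ whose cycle space has some dimension $d_2\geq1$ and which has at most $qd_2$ edges.

If $d_2=1$ then $w\leq q$. Suppose that $d_2\geq2$. By minimality, $J_2$ has minimum degree at least $2$. Moreover, each path or cycle of $J_2$ whose internal vertices have degree $2$ has fewer than $q$ edges, since deleting its edges lowers $d_2$ by at most $1$. If some component of $J_2$ is a cycle, then $w<q$. Otherwise, suppressing the vertices of degree $2$ gives a multigraph with minimum degree at least $3$ and fewer than $2d$ vertices. Such a multigraph has a cycle of length at most $2(\log d+2)$. In every case $w\leq2q(\log g+2)\leq6q\log g$, as required.
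\end{proof}

\section{Lower Bounds}

This section shows that Theorems~\ref{Delete} and~\ref{EdgeWidth} are tight. We start from a robust version of Wood's counting argument \cite{WoodDegree}.

\begin{lemma}\label{Random}
For all large $N$ there is an $N$-vertex graph $H$ with maximum degree at most $4$ and girth greater than $\frac15\log N$, such that $\qn(H-E')\geq2N^{1/6}$ for every set $E'$ of at most $N/10$ edges.
\end{lemma}

\begin{proof}
Choose two independent uniform permutations of an $N$-set, and join each point to its two images. This gives a multigraph with $2N$ edges. For $i\leq\frac15\log N$, the expected number of cycles of length $i$ is at most $(4N)^i/(N-i)^i\leq5^i$. These bounds sum to at most $2\sqrt N$. So with probability at least $\frac12$, deleting at most $4\sqrt N$ edges leaves a simple graph $H$ of the required girth.

Let $K:=\lfloor2N^{1/6}\rfloor$. We count the pairs of permutations for which deleting some $N/5$ or fewer edges leaves a simple graph with a $K$-queue layout. There are at most $2^{O(N)}N^{N/5}$ choices for the deleted edges, and $N!$ choices for the vertex order. The remaining edges are determined by the numbers of edges starting and ending at each vertex, together with the queue of each start and each end. This is because, within a queue, the $i$-th start is joined to the $i$-th end. That gives $2^{O(N)}K^{4N}$ choices. Finally, there are $2^{O(N)}$ ways to direct these edges and assign them to the permutations. The total is at most $2^{O(N)}N^{(6/5+2/3)N}=o(N!^2)$. So some outcome has both properties.
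\end{proof}

The next lemma is the unsubdividing argument of \cite[Lemma~11]{DMW}.

\begin{lemma}\label{Paths}
Let $H$ and $G$ be graphs with $V(H)\subseteq V(G)$ and $\qn(G)\leq K$, where $K\geq1$. Suppose that the ends of each edge of $H$ are joined by a path in $G$ of length at most $\ell$, with disjoint edges getting disjoint paths. Then $\qn(H)\leq2(2K)^\ell$.
\end{lemma}

\begin{proof}
Use the vertex order of $G$. Label each edge of $H$ by the sequence of classes along its path, read from the smaller end. There are at most $2(2K)^\ell$ labels. Along two disjoint paths with the same label, corresponding vertices always appear in the same order. So edges with the same label form a queue.
\end{proof}

For the rest of this section, $g$ is large, $N:=\lfloor g/4\rfloor$, and $H$ is given by Lemma~\ref{Random}. Since $H$ has at most $2N$ edges, its Euler genus is at most $g$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{EdgeWidth}]
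Let $\ell:=\lceil5w/\log N\rceil\leq6w/\log N$. Let $G$ be obtained from $H$ by replacing each edge by a path of length $\ell$. Then $G$ has Euler genus at most $g$. It has girth at least $w$, and hence edge-width at least $w$ in every embedding. By Lemma~\ref{Paths},
\[
2\qn(G)\geq N^{1/(6\ell)}\geq2^{\log^2N/(36w)}\geq2^{\log^2g/(40w)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{Delete}]
Let $b$ be the largest integer with $(2k)^{4b}<N^{1/6}$. Since $2\leq k\leq g^{1/25}$, we have $b\geq1$ and $b=\Omega(\log g/\log k)$. Replace each vertex of $H$ by a $b\times b$ grid, and assign its incident edges to distinct sides of the grid. Replace each edge of $H$ by $b$ edges joining the two assigned sides in order. The resulting graph $G$ is drawn on $N$ discs joined by at most $2N$ bands, so its Euler genus is at most $g$.

Let $A\subseteq V(G)$ with $|A|\leq Nb/80$. Call a grid \emph{damaged} if it has at least $b/2$ vertices in $A$. At most $N/40$ grids are damaged. So the graph $H'$ induced by the vertices of $H$ with undamaged grids misses at most $N/10$ edges of $H$, and $\qn(H')\geq2N^{1/6}$.

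In an undamaged grid, more than half of the rows and more than half of the columns avoid $A$. Represent each vertex of $H'$ by the intersection of one such row and one such column. For each edge of $H'$, one of its $b$ copies joins a row or column avoiding $A$ to a row or column avoiding $A$. So the two representatives are joined in $G-A$ by a path of length at most $4b$ inside their two grids. If $\qn(G-A)\leq k$, then Lemma~\ref{Paths} gives $\qn(H')\leq2(2k)^{4b}<2N^{1/6}$, a contradiction. Hence more than $Nb/80=\Omega(g\log g/\log k)$ vertices must be deleted.
\end{proof}

\section{Excluded Minors}

This section proves Theorem~\ref{Minor}. Here a metric argument replaces Lemma~\ref{Cut}.

An \emph{$r$-chain} is a sequence of vertices in which consecutive terms are at distance at most $r$ in $G$. An \emph{$(m,r,D)$-colouring} of a set $Y\subseteq V(G)$ uses at most $m$ colours, and is such that the ends of each monochromatic $r$-chain in $Y$ are at distance at most $D$ in $G$. We use the following form of a theorem of Klein, Plotkin and Rao.

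\begin{theorem}[\cite{KPR,OR}]\label{KPR}
For every $t$ there are $m,\eta\geq1$ such that the vertex set of every $K_t$-minor-free graph has an $(m,r,\eta r)$-colouring for every $r\geq1$.
\end{theorem}

The next proof combines ball growing \cite{AP} with the finite union argument for asymptotic dimension \cite{BD}.

\begin{lemma}\label{Cover}
For every $t$ there are $m$ and $\beta$ such that the following holds. Suppose that every ball of radius $2L$ in $G$ induces a $K_t$-minor-free graph. Let $X\subseteq V(G)$ and $M\geq1$ be an integer with $|X|<2^M$. If $1\leq r\leq L/(2M)^\beta$, then $X$ has an $(m,r,L)$-colouring.
\end{lemma}

\begin{proof}
Let $m$ and $\eta$ be as in Theorem~\ref{KPR}, and let $\beta:=1+2m\log(7\eta)$.

\emph{Claim.} If $Y$ has a $(2m,\rho,L)$-colouring, where $(7\eta)^{2m}\leq\rho\leq L$, then $Y$ has an $(m,\sigma,L)$-colouring, where $\sigma:=\rho/(7\eta)^{2m}$.

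Let $Y_1,\dots,Y_{2m}$ be the colour classes. Each $Y_i$ splits into pieces of diameter at most $L$ that are pairwise at distance greater than $\rho$. A piece lies in a ball of radius $L$. The concentric ball of radius $2L$ contains every path of length at most $\rho$ that starts in the piece. Applying Theorem~\ref{KPR} to these larger balls gives an $(m,\tau,\eta\tau)$-colouring of $Y_i$ whenever $1\leq\tau\leq\rho$.

We show by induction on $i$ that $Y_1\cup\dots\cup Y_i$ has an $(m,\sigma,(7\eta)^i\sigma)$-colouring. The case $i=0$ is trivial. Suppose that $Y_1\cup\dots\cup Y_{i-1}$ has an $(m,\sigma,D)$-colouring, where $D:=(7\eta)^{i-1}\sigma$. Give $Y_i$ an $(m,3D,3\eta D)$-colouring with the same colours. On a monochromatic $\sigma$-chain, successive terms from $Y_i$ are at distance at most $D+2\sigma\leq3D$. So the ends of the chain are at distance at most $3\eta D+2(D+\sigma)\leq7\eta D$. The case $i=2m$ proves the claim, since $\rho\leq L$.

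Now let $\rho:=L/(2M)$. We construct an $(M,\rho,L)$-colouring of $X$ in $M$ rounds. At the start of a round, let $X'$ be the set of uncoloured vertices of $X$. While $X'\neq\emptyset$, pick $x\in X'$, and take the least integer $i\geq0$ with
\[
|B(\{x\},(i+1)\rho)\cap X'|\leq2\,|B(\{x\},i\rho)\cap X'|.
\]
Then $i<M$. Give the smaller set the colour of this round, and remove the larger set from $X'$. The sets coloured in one round have diameter at most $L$, and are pairwise at distance greater than $\rho$. Each round colours at least half of the uncoloured vertices, so $M$ rounds suffice.

Each of the $M$ colour classes has an $(m,\rho,L)$-colouring. Pair up the classes, use disjoint palettes within each pair, and apply the claim to the union of each pair. Repeat this $\lceil\log M\rceil$ times. We obtain an $(m,\rho',L)$-colouring of $X$ with
\[
\rho'=\rho/(7\eta)^{2m\lceil\log M\rceil}\geq L/(2M)^\beta\geq r.\qedhere
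\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Minor}]
We may assume that $G$ is connected. By Theorem~\ref{Known}, we may also assume that $g\geq4$. Let $k\geq49$ bound the queue-number of $K_t$-minor-free graphs, and let $m$ and $\beta$ be as in Lemma~\ref{Cover}. Put $s:=\lceil\log g\rceil$ and $M:=2s+3$, so that $4sg<2^M$. Put $L:=\frac12(\log g)^c$. Since $\log g\geq2$, we have $L\geq(2s+1)(2M)^\beta$ if $c$ is large in terms of $t$.

Fix a BFS layering, and let $Z$ be given by Lemma~\ref{MakePlanar}. Let $X\subseteq Z$ lie in $2s$ consecutive layers, so $|X|\leq4sg$. By Lemma~\ref{Cover}, $X$ has an $(m,2s+1,L)$-colouring, with classes $X_1,\dots,X_m$. Any two vertices of $X_a$ in the same component of $G[B(X_a,s)]$ are joined by a $(2s+1)$-chain in $X_a$. So each such component lies in a ball of radius $L+s\leq2L$, and is $K_t$-minor-free. Thus $\qn(G[B(X_a,s)])\leq k$. Lemma~\ref{Glue}, with $\kappa=5$ and $z=2g$, bounds $\qn(G)$ in terms of $t$ alone. Increase $c$ to this bound if necessary.
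\end{proof}

The lower bound in Theorem~\ref{EdgeWidth} uses graphs of large girth, so for $t\geq3$ the radius in Theorem~\ref{Minor} must be $\Omega(\log^2g)$. Our exponent is much larger than $2$, and we do not know whether radius $O(\log^2g)$ suffices. It would also be interesting to know whether Theorems~\ref{Delete} and~\ref{EdgeWidth} hold for stack layouts.

\begin{thebibliography}{99}\small
\bibitem{AB} R.~Aharoni and E.~Berger. The intersection of a matroid and a simplicial complex. \emph{Trans. Amer. Math. Soc.} 358, 2006.
\bibitem{AP} B.~Awerbuch and D.~Peleg. Sparse partitions. \emph{Proc. FOCS}, 1990.
\bibitem{Bekos} M.~A.~Bekos, H.~F\"orster, M.~Gronemann, T.~Mchedlidze, F.~Montecchiani, C.~Raftopoulou and T.~Ueckerdt. Planar graphs of bounded degree have bounded queue number. \emph{SIAM J. Comput.} 48, 2019.
\bibitem{BD} G.~Bell and A.~Dranishnikov. Asymptotic dimension. \emph{Topology Appl.} 155, 2008.
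\bibitem{BS} B.~Bollob\'as and E.~Szemer\'edi. Girth of sparse graphs. \emph{J. Graph Theory} 39, 2002.
\bibitem{TwinWidth} \'E.~Bonnet, C.~Geniet, E.~J.~Kim, S.~Thomass\'e and R.~Watrigant. Twin-width II: small classes. \emph{Comb. Theory} 2, 2022.
\bibitem{DKN} B.~Deroin, V.~Kleptsyn and A.~Navas. Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire. \emph{Acta Math.} 199, 2007.
\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt and D.~R.~Wood. Planar graphs have bounded queue-number. \emph{J. ACM} 67, 2020.
\bibitem{DMW} V.~Dujmovi\'c, P.~Morin and D.~R.~Wood. Queue layouts of graphs with bounded degree and bounded genus. arXiv:1901.05594, 2019.
\bibitem{DW} V.~Dujmovi\'c and D.~R.~Wood. Stacks, queues and tracks: layouts of graph subdivisions. \emph{Discrete Math. Theor. Comput. Sci.} 7, 2005.
\bibitem{Haxell} P.~E.~Haxell. A condition for matchability in hypergraphs. \emph{Graphs Combin.} 11, 1995.
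\bibitem{HLR} L.~S.~Heath, F.~T.~Leighton and A.~L.~Rosenberg. Comparing queues and stacks as machines for laying out graphs. \emph{SIAM J. Discrete Math.} 5, 1992.
\bibitem{HR} L.~S.~Heath and A.~L.~Rosenberg. Laying out graphs using queues. \emph{SIAM J. Comput.} 21, 1992.
\bibitem{KPR} P.~Klein, S.~A.~Plotkin and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. \emph{Proc. STOC}, 1993.
\bibitem{OR} M.~I.~Ostrovskii and D.~Rosenthal. Metric dimensions of minor excluded graphs and minor exclusion in groups. \emph{Internat. J. Algebra Comput.} 25, 2015.
\bibitem{Pupyrev} S.~Pupyrev. Tripod reordering: a 33-queue layout of planar graphs. arXiv:2611.14817, 2026.
\bibitem{Thomassen} C.~Thomassen. Five-coloring maps on surfaces. \emph{J. Combin. Theory Ser. B} 59, 1993.
\bibitem{WoodProducts} D.~R.~Wood. Queue layouts of graph products and powers. \emph{Discrete Math. Theor. Comput. Sci.} 7, 2005.
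\bibitem{WoodDegree} D.~R.~Wood. Bounded-degree graphs have arbitrarily large queue-number. \emph{Discrete Math. Theor. Comput. Sci.} 10, 2008.
\end{thebibliography}

\appendix
\section{Conflict-Free Bases}\label{Bases}

The following proof adapts Haxell's augmenting argument \cite{Haxell}.

\begin{proof}[Proof of Lemma~\ref{Select}]
Call $I\subseteq\mathcal C$ \emph{good} if its elements are pairwise non-conflicting and their vectors are linearly independent. Suppose that the largest good sets have fewer than $\dim U$ elements.

Let $I$ be a largest good set, and let $x_1,\dots,x_j\in\mathcal C$, where $j\geq0$. Let $Y_i$ be the set of elements of $I$ that conflict with $x_i$. Let $F_i$ be the span of the vectors of $I\setminus(Y_1\cup\dots\cup Y_i)$. Call $(I;x_1,\dots,x_j)$ a \emph{state} if:
\begin{itemize}
\item the vector of $x_i$ is not in $F_{i-1}$, for each $i$;
\item $x_i$ conflicts with no element of $\{x_l\}\cup Y_l$, for all $l<i$;
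\item $Y_i\neq\emptyset$ for all $i<j$.
\end{itemize}
In a state the sets $Y_i$ are disjoint, so $j\leq|I|+1$. Choose a state for which $(|Y_1|,\dots,|Y_j|,\infty)$ is lexicographically least.

First suppose that $j=0$ or $Y_j\neq\emptyset$. Then $F_j$ has codimension $\rho\geq1+\sum_i|Y_i|$, and $D:=\bigcup_i(\{x_i\}\cup Y_i)$ has at most $2\rho$ elements. The hypothesis gives an element $x_{j+1}$ that extends the state. The extended state is lexicographically smaller, a contradiction.

So $j\geq1$ and $Y_j=\emptyset$. Note that $x_j\notin I$. Indeed, an element of $I$ with vector outside $F_{j-1}$ lies in some $Y_l$ with $l<j$, and so conflicts with $x_l$. Since $I\cup\{x_j\}$ is not good, the vector of $x_j$ lies in $F_0$. Let $i$ be least such that this vector is not in $F_i$. Then $1\leq i<j$. The expansion of the vector over $I\setminus(Y_1\cup\dots\cup Y_{i-1})$ involves some $y\in Y_i$.

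Hence $I':=(I\setminus\{y\})\cup\{x_j\}$ is a largest good set. Replacing $I$ by $I'$ leaves $F_0,\dots,F_{i-1}$ and $Y_1,\dots,Y_{i-1}$ unchanged, and removes $y$ from $Y_i$. So $(I';x_1,\dots,x_i)$ is a lexicographically smaller state, a contradiction.
\end{proof}

\end{document}
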